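\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

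\title[The time horizon of the mean-field limit on graphs]{Weakly Interacting Oscillators on Graphs:\\ the Time Horizon of the Mean-Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For oscillators coupled through a general graph with degrees of order $d$, the mean-field approximation is known up to times of order $\log d$. We show that, for reversible dynamics whose limit relaxes to a minimizer of the free energy, the mean square error at time $t$ is at most $C(1+t)\,d^{-1}\log d$. No convexity, uniqueness of the minimizer or connectivity of the graph is assumed. In particular, the synchronized Kuramoto model follows the McKean--Vlasov equation up to times $o(d/\log d)$ on \emph{every} $d$-regular graph, while on some such graphs it fails to do so at times of order $d$. For dense supercritical graphs on $n$ vertices, including those with a random graphon limit, we find the exact answer: the Law of Large Numbers holds up to time $t_n$ if and only if $t_n=o(n)$. Finally, on regular graphs whose algebraic connectivity is much larger than $\log d$, the approximation holds at all times up to a rotation. This is false for bounded algebraic connectivity.
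\end{abstract}

\maketitle

\section{Introduction and Organization}

Consider $n$ noisy oscillators placed at the vertices of a graph, each interacting weakly with about $d$ neighbors. On a fixed time interval, and for independent initial conditions, the limit $d\to\infty$ is well understood. If the degrees are homogeneous, the empirical measure follows the McKean--Vlasov equation of the complete graph \cite{BBW,DGL}. If the graphs converge to a possibly random graphon, it follows a Fokker--Planck equation weighted by the graphon, as shown by Bet, Coppini and Nardi \cite{BCN}; see also \cite{BCW}.

These results rest on Gronwall's lemma, which produces errors of the form $e^{Ct}/d$. Delattre, Giacomin and Lu\c con \cite{DGL} pointed out that the resulting horizon $\log d$ is essentially a finite time for a system of any realistic size. They asked how the condition on the degrees should be complemented in order to reach longer times. The question matters most in the synchronized phase, where the limit has a circle of stable states and no contraction argument applies. To our knowledge, it has been treated in that phase only for graphs close to the complete graph in cut norm \cite{Cop}.

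We show that, in a stable phase of a reversible model, \emph{no further condition on the graph is needed almost up to time $d$}. Our main result replaces $e^{Ct}/d$ by $(1+t)\log d/d$ on arbitrary weighted graphs. For the Kuramoto model this is optimal up to the logarithm. On dense graphs we remove the logarithm, and obtain a necessary and sufficient condition on the time horizon in the Law of Large Numbers of \cite{BCN}. We also give a spectral condition, again sharp up to a logarithm, under which the graph system stays close to the mean-field limit at all times modulo rotations. We do not know whether the logarithm can be removed for sparse graphs.

\subsection{Degrees, free energy and time scales}

The time $d$ has a simple meaning. A group of $d$ synchronized oscillators can rotate as a block at no cost, and its phase diffuses with a coefficient of order $1/d$. A graph with degrees $d$ may consist of such groups, so an error of order $t/d$ cannot be avoided. The difficulty is to exclude any faster mechanism, on a graph which may have slow modes at every scale and many metastable twisted states.

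We do this without linearizing the dynamics. The law of a reversible diffusion can move only by dissipating free energy: to travel a Wasserstein distance $w$ in time $t$, it must dissipate an amount of order $w^2/t$. We prove that, apart from what the limit equation itself dissipates, the system has at most $O(d^{-1}\log d)$ free energy per oscillator to spend over its entire history. This bound does not depend on the geometry of the graph.

\subsection{Organization}

Section \ref{s:setting} fixes the notation. Section \ref{s:results} contains the models, the results, the comparison with earlier work, the application to random graphons and the examples showing optimality. Section \ref{s:nonlin} is about the limit equation. Theorem \ref{thm:main} is proved in Section \ref{s:main}, and the finer results on the Kuramoto model in Section \ref{s:kur}.

\section{Setting and notations}\label{s:setting}

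Let $\T=\R/2\pi\mathbb Z$. We identify a measure with its density when it has one, and write $\langle\phi,\mu\rangle=\int\phi\,\dd\mu$. The Euclidean norm on $\R^n$ or $\C^n$ is $|\cdot|$. The positive constants $c,C$ may change from line to line. They depend on the parameters appearing in the hypotheses, but never on $n$, on the graph or on time.

\subsection{Distances between probability measures}

We write $W_2$ for the quadratic Wasserstein distance on the flat torus $\T^n$, $\Ent(f)=\int f\log f$, and $D(f|g)$ for the relative entropy. For probability measures on $\T$ we use the distance
\[
\norm{\mu-\nu}^2=\sum_{l\ge1}l^{-6}\,\big|\langle e^{\ii l\cdot},\mu-\nu\rangle\big|^2 ,
\]
which is bounded and metrizes weak convergence.

\subsection{Weighted graphs}

A weighted graph is a real symmetric $n\times n$ matrix $J$ such that
\[
J_{ii}=0,\qquad \max_i\sum_j|J_{ij}|\le\Lambda,
\]
where $\Lambda$ is a fixed constant. Set
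\begin{equation}\label{d:eps}
k=1+\sum_{i,j}J_{ij}^2,\qquad \eps=\frac kn\log\Big(2+\frac nk\Big).
\end{equation}
The main example is $J=\xi/d$, where $2\le d\le n$ and $\xi$ is the adjacency matrix of a simple graph with degrees at most $\Lambda d$. In this case $\eps\le C\,d^{-1}\log d$. Dense graphs correspond to $d\ge cn$.

\section{The Models and Main Results}\label{s:results}

\subsection{The models}

\subsubsection{Reversible oscillators on graphs}
Let $V\in C^\infty(\T)$ and let $U\in C^\infty(\T^2)$ be symmetric. We consider
\begin{equation}\label{eq:sde}
\dd\theta_t=-\tfrac12\nabla H(\theta_t)\,\dd t+\dd B_t,\qquad
H(\theta)=\sum_iV(\theta_i)+\frac12\sum_{i,j}J_{ij}U(\theta_i,\theta_j),
\end{equation}
where $B$ is a standard Brownian motion in $\R^n$. The initial positions are independent of each other and of $B$, with laws $\rho^1_0,\dots,\rho^n_0$. Let $f_t$ be the law of $\theta_t$, which is smooth and positive for $t>0$, and let $\mu^n_t$ be the empirical measure of the $n$ coordinates of $\theta_t$.

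The dynamics is reversible for $\pi=Z^{-1}e^{-H}$, and it decreases the free energy
\[
\cF(f)=\Ent(f)+\langle H,f\rangle=D(f|\pi)-\log Z .
\]
We identify a family $\nu=(\nu_i)$ of probability measures on $\T$ with the product $\bigotimes_i\nu_i$. The minimum of $\cF$ over product measures is denoted by $\cF_*$.

\subsubsection{The non-linear process}
The mean-field approximation of \eqref{eq:sde} is the product measure $\rho_t=(\rho^i_t)$ solving
\begin{equation}\label{eq:mv}
\partial_t\rho^i_t=\tfrac12\partial_x\big(\partial_x\rho^i_t+\rho^i_t\,\partial_xh^i_t\big),\qquad
h^i_t(x)=V(x)+\sum_jJ_{ij}\langle U(x,\cdot),\rho^j_t\rangle .
\end{equation}
We put $\bar\rho_t=\frac1n\sum_i\rho^i_t$. Suppose that the initial laws coincide. If $J=\xi/d$ and $\xi$ is $d$-regular, then every $\rho^i_t$ equals the solution of the McKean--Vlasov equation of the complete graph. If $J=\xi/n$, then $\bar\rho_t$ is the solution of the graphon equation of \cite{BCN} for the step graphon of $\xi$.

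\subsubsection{The Kuramoto model}
This is the case $V=0$ and $U(x,y)=-2K\cos(x-y)$ with $K>0$, that is,
\begin{equation}\label{eq:kur}
\dd\theta^i_t=K\sum_jJ_{ij}\sin(\theta^j_t-\theta^i_t)\,\dd t+\dd B^i_t .
\end{equation}
On the complete graph the critical coupling is $K=1$.

\subsection{Main results}

Some stability of the limit must be assumed: started from the unstable uniform state, \eqref{eq:kur} leaves its limit in logarithmic time even on the complete graph \cite{DGL}.

\begin{hyp}\label{h:A}
There is a product measure $q=(q_i)$ with $\cF(q)=\cF_*$ such that $\max_i\norm{\rho^i_t-q_i}\le At^{-3}$ for all $t\ge1$.
\end{hyp}

The minimizer $q$ need not be unique, isolated or non-degenerate.

\begin{thm}\label{thm:main}
Assume Hypothesis \ref{h:A}. There is a constant $C$, depending only on $V,U,\Lambda$ and $A$, such that for all $t\ge0$
\begin{equation}\label{eq:main}
\frac1nW_2^2(f_t,\rho_t)+\E\Big[\sup_{s\le t}\norm{\mu^n_s-\bar\rho_s}^2\Big]\le C(1+t)\,\eps .
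\end{equation}
\end{thm}

\begin{rem}
Suppose that $J=\xi/d$ with $\xi$ $d$-regular, and that $-U$ is a positive semidefinite kernel. Let $\cF_1(\nu)=\Ent(\nu)+\langle V,\nu\rangle+\frac12\langle U,\nu\otimes\nu\rangle$. Then
\[
\cF(\nu)=\sum_i\cF_1(\nu_i)-\frac14\sum_{i,j}J_{ij}\langle U,(\nu_i-\nu_j)^{\otimes2}\rangle\ge\sum_i\cF_1(\nu_i).
\]
So, for IID initial conditions, Hypothesis \ref{h:A} does not involve the graph. It holds as soon as the usual McKean--Vlasov solution converges at rate $t^{-3}$ to a minimizer of $\cF_1$.
\end{rem}

For the Kuramoto model we verify Hypothesis \ref{h:A} in two settings. The second one allows inhomogeneous degrees.

\begin{hyp}\label{h:K}
The model is \eqref{eq:kur}, the initial conditions are IID with law $\mu_0$, and one of the following holds.
\begin{enumerate}
\item[(R)] $J=\xi/d$ for a $d$-regular graph $\xi$ with $d\ge2$, $K>1$, and $\langle e^{\ii\cdot},\mu_0\rangle\ne0$.
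\item[(S)] $J_{ij}\ge0$, and for some $\eta>0$ there is a vector $\omega\in[\eta,1]^n$ with $KJ\omega\ge(1+\eta)\omega$. The law $\mu_0$ is even, not uniform, and unimodal in the sense that $x\mapsto\mu_0([-x,x])$ is concave on $[0,\pi]$.
\end{enumerate}
\end{hyp}

The condition on $J$ in (S) says that the graph is uniformly supercritical. It holds with $\omega\equiv1$ if $K\sum_jJ_{ij}\ge1+\eta$ for every $i$. The choice $\mu_0=\delta_0$ is allowed.

\begin{prop}\label{p:KA}
Hypothesis \ref{h:K} implies Hypothesis \ref{h:A}, with $A$ depending only on $K,\mu_0,\Lambda$ and $\eta$.
\end{prop}

Together with Theorem \ref{thm:main}, this gives the following.

\begin{cor}\label{cor:kur}
Assume Hypothesis \ref{h:K}, with $J=\xi/d$ and $2\le d\le n$. Then
\[
\E\Big[\sup_{s\le t}\norm{\mu^n_s-\bar\rho_s}^2\Big]\le C(1+t)\frac{\log d}{d}\qquad\text{for all }t\ge0 .
\]
In particular, on any sequence of $d_n$-regular graphs with $d_n\to\infty$, the classical mean-field limit holds uniformly on $[0,t_n]$ whenever $t_n=o(d_n/\log d_n)$.
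\end{cor}

There is no relation between $d_n$ and $n$ here, and the graphs may be disconnected. For dense graphs we determine the horizon exactly.

\begin{thm}\label{thm:dense}
Consider a sequence of weighted graphs on $n\to\infty$ vertices with $J_{ij}\le\Lambda/n$. Assume Hypothesis \ref{h:K} with fixed $K,\mu_0,\Lambda,\eta$, and let $t_n\ge0$. Then
\[
\lim_{n\to\infty}\ \sup_{t\le t_n}\E\norm{\mu^n_t-\bar\rho_t}=0\qquad\text{if and only if}\qquad \lim_{n\to\infty}\frac{t_n}n=0 .
\]
\end{thm}

At later times the global phase is lost, and one can only hope for an approximation modulo the rotations $R_\psi$ of $\T$. Here the geometry of the graph does matter. The \emph{algebraic connectivity} $\lambda_2$ of a $d$-regular graph is the second smallest eigenvalue of $d\,\mathrm{Id}-\xi$.

\begin{thm}\label{thm:all}
Assume Hypothesis \ref{h:K}\,{\rm(R)} and $\lambda_2>0$. Then
\[
\sup_{t\ge0}\ \E\Big[\min_{\psi\in\T}\norm{\mu^n_t-R_\psi\bar\rho_t}^2\Big]\le C\,\frac{\log d}{\lambda_2}+C\Big(\frac{\log d}d\Big)^{2/3}.
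\]
\end{thm}

For instance, on the ring in which each vertex is joined to its $d$ nearest neighbors, $\lambda_2$ is of order $d^3/n^2$. The bound then tends to zero if $d^3\gg n^2\log n$, although these graphs are far from being expanders when $d\ll n$.

\subsection{Comparison with the existing literature}

Laws of Large Numbers on fixed time intervals are available for very general graphs and interactions \cite{BBW,DGL,BCN,BCW,JPS}. In the homogeneous case, \cite{DGL} gives the bound $d^{-1}(e^{Ct}-1)$, to be compared with Corollary \ref{cor:kur}. Uniform-in-time estimates on graphs are proved in \cite{BW,LYZ} under convexity or smallness assumptions, which exclude the synchronized phase.

Much more is known on the complete graph. Bertini, Giacomin and Poquet \cite{BGPo} proved that the phase of the Kuramoto model becomes a Brownian motion on the time scale $n$. Delarue and Tse \cite{DT} obtained uniform-in-time weak estimates for rotation invariant observables. Banerjee \cite{Ban} recently treated general interactions modulo rotations, up to and beyond exponential times. These works use the fact that the empirical measure is a Markov process, which is false on other graphs.

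The closest result is due to Coppini \cite{Cop}. He shows that the empirical measure of \eqref{eq:kur} stays near the circle of synchronized states for subexponential times. His estimate is pathwise, and the initial conditions may depend on the graph. On the other hand, it does not control the phase, and the normalized adjacency matrix must converge to a constant in cut norm. Theorem \ref{thm:all} requires independent initial conditions and regular graphs, but only asks that the normalized spectral gap $\lambda_2/d$ be much larger than $d^{-1}\log d$. Corollary \ref{cor:kur} and Theorem \ref{thm:dense} control the phase, and need no expansion.

Our proofs borrow several ideas. The functional in Section \ref{ss:mod} is the modulated free energy of Bresch, Jabin and Wang \cite{BJW}. We do not need it to be coercive, since we use its dissipation only to bound a transport cost. Pathwise bounds come from the forward--backward decomposition of Lyons and Zheng \cite{LZ}. In Section \ref{s:kur} we replace fast variables by local averages at the price of a Fisher information, as in \cite{GPV}. The corrector used there is the usual one from one-dimensional homogenization, and plays the role of the phase projection in \cite{BGPo}.

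We also need a bound on the error of the static mean-field approximation, a subject studied in \cite{CD,BM,JKR,Eld,Aug}. On $d$-regular graphs the general estimates in these papers give at best $n/\sqrt d$, which would lead to the horizon $\sqrt d$. Finer bounds follow from \cite{SSSZ,DM} for ferromagnetic models. We prove the form that we need in Lemma \ref{l:static}. The proof combines the random revealing of spins, as in \cite{JKR}, with the use of one-site conditional laws, as in \cite{CD}.

\subsection{Applications to random graphons and exchangeable graphs}

For a graphon $W$, let $\bar\mu^W_t$ be the solution of the graphon Fokker--Planck equation of \cite{BCN} for the Kuramoto model, started from $\mu_0$. We use the stability theorem of \cite[Section 4]{BCN}: if $\delta_\square$ is the cut-distance, then
\begin{equation}\label{eq:stab}
\sup_{t\le T}\big\|\bar\mu^W_t-\bar\mu^{W'}_t\big\|\le C_T\,\delta_\square(W,W')^{1/2}.
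\end{equation}

\begin{cor}\label{cor:graphon}
Let $\xi^{(n)}$ be random graphs, independent of the initial conditions and of the noise, which converge in probability for $\delta_\square$ to a random graphon $W$. Suppose that $J=\xi^{(n)}/n$ satisfies Hypothesis \ref{h:K}\,{\rm(S)}, with fixed $K,\mu_0,\eta$, with probability tending to one. Then, with the expectation taken also over the graphs,
\[
\lim_{n\to\infty}\ \sup_{t\le t_n}\E\norm{\mu^n_t-\bar\mu^W_t}=0\qquad\text{if and only if}\qquad t_n=o(n).
\]
\end{cor}

\begin{proof}
On the event that (S) holds, Proposition \ref{p:KA} gives $\norm{\bar\rho_t-\bar\rho_T}\le2AT^{-3}$ for $t\ge T\ge1$. By \eqref{eq:stab}, the same bound holds almost surely for $\bar\mu^W$. Applying \eqref{eq:stab} on $[0,T]$ and then letting $T\to\infty$, we get $\sup_{t\ge0}\E\|\bar\rho_t-\bar\mu^W_t\|\to0$.

Theorem \ref{thm:dense} holds for arbitrary sequences, so its convergence is uniform over admissible graphs. The lower bound in its proof is uniform as well. It remains to condition on $\xi^{(n)}$.
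\end{proof}

An infinite exchangeable random graph is sampled from a random graphon $W$, and its restrictions to $\{1,\dots,n\}$ converge to $W$ \cite{DJ}. If almost surely $K\int_0^1W(x,y)\,\dd y\ge1+2\eta$ for almost every $x$, then Hoeffding's inequality and a union bound over the vertices show that Corollary \ref{cor:graphon} applies. The graphon need not be connected.

\subsection{Optimality and two explanatory examples}

Let $M_t=\langle e^{\ii\cdot},\mu^n_t\rangle$. In case (R), the modulus of $\langle e^{\ii\cdot},\bar\rho_t\rangle$ tends to a constant $r=r(K)>0$; see Section \ref{ss:kurlim}.

\begin{prop}\label{p:lower}
For the model \eqref{eq:kur} on any weighted graph, and for all $t>0$ and $m\in\C$,
\[
\bP\big(\Re(M_t\bar m)\le0\big)\ge\tfrac14\,e^{-\pi^2n/(2t)} .
\]
\end{prop}

\begin{proof}
Let $\bP'$ be the law on $[0,t]$ of the process obtained by adding $\pi s/t$ to every coordinate of $\theta_s$. By rotation invariance and Girsanov's theorem, $D(\bP'|\bP)=\pi^2n/(2t)$. Let $E=\{\Re(M_t\bar m)>0\}$. The Bretagnolle--Huber inequality \cite{BH} gives $\bP(E^c)+\bP'(E)\ge\frac12e^{-D(\bP'|\bP)}$. The shift changes $M_t$ into $-M_t$, so $\bP'(E)\le\bP(E^c)$.
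\end{proof}

\subsubsection{Example I: disjoint cliques}
Let $\xi$ be a disjoint union of any number of complete graphs on $d+1$ vertices, and assume (R). Rotate $\mu_0$ so that $\langle e^{\ii\cdot},\bar\rho_t\rangle\to r$. Take $t=\tau d$, with $\tau>0$ fixed and $d\to\infty$. The expectation of $M_t$ is the same as for a single clique. For a single clique, Theorem \ref{thm:all} gives $|M_t|\to r$ in probability, and Proposition \ref{p:lower} then yields
\[
\limsup_{d\to\infty}\E[\Re M_{\tau d}]\le r\big(1-\tfrac14e^{-\pi^2/(2\tau)}\big)<r .
\]
So the mean-field limit fails at time $\tau d$ for every $\tau>0$, however large $n$ is. Corollary \ref{cor:kur} is therefore optimal up to the logarithm.

\subsubsection{Example II: two cliques joined by a matching}
Join two complete graphs on $d$ vertices by a perfect matching. The graph is $d$-regular, connected and dense, and $\lambda_2=2$. As $t\to\infty$, $f_t$ converges to $\pi$. The matching contributes at most $2K$ to $|H|$, so $\pi$ is bounded below by $e^{-4K}$ times the product of the Gibbs measures of the two cliques. Under this product, the two order parameters have independent uniform phases, and their moduli tend to $r$ \cite{BGPa}. Hence $\liminf_{t\to\infty}\bP(|M_t|\le r/2)\ge c$ for large $d$. The left-hand side in Theorem \ref{thm:all} does not tend to zero, so the condition $\lambda_2\gg\log d$ cannot be replaced by $\lambda_2\ge2$.

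\section{The non-linear process}\label{s:nonlin}

\subsection{The velocity field}

Equation \eqref{eq:mv} is the continuity equation
\[
\partial_t\rho^i_t+\partial_x(\rho^i_tu^i_t)=0,\qquad u^i_t=-\tfrac12\partial_x(\log\rho^i_t+h^i_t).
\]

\begin{lem}\label{l:flow}
Assume Hypothesis \ref{h:A}. For $t\ge1$ we have $\rho^i_t\ge c$ and
\[
\|\rho^i_t-q_i\|_{C^3}+\|u^i_t\|_{C^2}\le Ct^{-3}.
\]
Moreover, there is a diffeomorphism $S^i_t$ of $\T$ which pushes $\rho^i_t$ forward to $q_i$ and satisfies $\|S^i_t-\mathrm{id}\|_{C^2}\le Ct^{-2}$.
\end{lem}

\begin{proof}
Let $h^i_\infty$ be the field in \eqref{eq:mv} generated by $q$. Minimizing $\cF$ in the $i$-th factor shows that $q_i$ is proportional to $e^{-h^i_\infty}$. The fields $h^i_t$ are bounded in every $C^p$, uniformly in $i$ and $t$. By hypothesis, $\|h^i_t-h^i_\infty\|_{C^p}\le C_p(1+t)^{-3}$. The bound $\rho^i_t\ge c$ is the standard lower bound for a heat kernel with bounded drift. The difference $\delta=\rho^i_t-q_i$ solves
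\[
\partial_t\delta=\tfrac12\partial_x\big(\partial_x\delta+\delta\,\partial_xh^i_t\big)+\tfrac12\partial_x\big(q_i\,\partial_x(h^i_t-h^i_\infty)\big).
\]
Parabolic smoothing on $[t-\frac12,t]$ gives the $C^3$ bound, and the bound on $u^i_t$ follows. Since $\int_t^\infty\|u^i_s\|_{C^2}\,\dd s\le Ct^{-2}$, the flow of $u^i$ from time $t$ to time $T$ converges in $C^2$ as $T\to\infty$. Its limit is $S^i_t$.
\end{proof}

\subsection{Synchronized states of the Kuramoto model}\label{ss:kurlim}

For $z\in\C$, let $p_z$ be the probability density on $\T$ proportional to $\exp(2K\Re(\bar ze^{\ii x}))$. Its first moment is
\[
m(z)=\langle e^{\ii\cdot},p_z\rangle=\Psi(2K|z|)\,\frac z{|z|},
\]
where $\Psi=I_1/I_0$ is a ratio of modified Bessel functions. The function $\Psi$ is increasing and strictly concave on $[0,\infty)$, with $\Psi(0)=0$ and $\Psi'(0)=\frac12$; see \cite{BGPa}. The map $z\mapsto m(z)$ is bi-Lipschitz on bounded sets, because its differential is $2K$ times a non-degenerate covariance matrix.

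Under Hypothesis \ref{h:K} there are vectors $m^*,z^*\in\R^n$ such that
\begin{equation}\label{eq:fix}
z^*=Jm^*,\qquad m^*_i=\Psi(2Kz^*_i),\qquad c\le m^*_i\le1-c,\qquad c\le z^*_i\le\Lambda .
\end{equation}
In case (R), take $m^*_i=z^*_i=r$, the positive root of $r=\Psi(2Kr)$. In case (S), choose $\alpha\in(0,1)$ such that $\Psi(2(1+\eta)x)\ge x$ on $[0,\alpha]$. Then $\Psi(2KJ\alpha\omega)\ge\alpha\omega$, and monotone iteration gives a fixed point $m^*\ge\alpha\omega$. In both cases we put $q_i=p_{z^*_i}$.

\begin{lem}\label{l:coer}
Let $\nu$ be a product measure, and let $m_i=\langle e^{\ii\cdot},\nu_i\rangle$. Then
\[
\cF(\nu)-\cF(q)\ge c\,\cG(m),\qquad
\cG(m):=\sum_i(|m_i|-m_i^*)^2+\sum_{i,j}J_{ij}\Big|\frac{m_i}{m^*_i}-\frac{m_j}{m^*_j}\Big|^2 .
\]
In particular $\cF(q)=\cF_*$.
\end{lem}

\begin{proof}
We have $\Ent(\nu_i)\ge S(|m_i|)$, where $S(s)$ is the entropy of the density $p_z$ with $|m(z)|=s$. This function satisfies $S'=\Psi^{-1}$. Using $z^*=Jm^*$,
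\[
\langle H,\nu\rangle=-K\sum_{i,j}J_{ij}m_i\bar m_j=-K\sum_i\frac{z_i^*}{m_i^*}|m_i|^2+\frac K2\sum_{i,j}J_{ij}m^*_im^*_j\Big|\frac{m_i}{m^*_i}-\frac{m_j}{m^*_j}\Big|^2 .
\]
The derivative of $s\mapsto S(s)-Kz^*_is^2/m^*_i$ is $s\,[\Psi^{-1}(s)/s-\Psi^{-1}(m_i^*)/m_i^*]$. By strict concavity of $\Psi$, the function $\Psi^{-1}(s)/s$ has a positive derivative on $(0,1)$. Hence $S(s)-Kz^*_is^2/m^*_i$ exceeds its value at $m_i^*$ by at least $c(s-m^*_i)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:KA}]
Giacomin, Pakdaman and Pellegrin \cite[Section 4]{GPP} proved that, for $K>1$, a solution of the McKean--Vlasov equation with nonzero first moment converges exponentially fast to $p_{re^{\ii\psi}}$ for some $\psi$. With Lemma \ref{l:coer}, this settles case (R). From now on, in case (R) we rotate $\mu_0$ so that $\psi=0$.

In case (S), all the $\rho^i_t$ are even. Write $\nu\succeq\nu'$ if $\nu([-x,x])\ge\nu'([-x,x])$ for all $x\in[0,\pi]$. For an oscillator driven by a real field $y(t)$, the distance to $0$ is a reflected diffusion on $[0,\pi]$ with drift $-Ky(t)\sin x$. By the one-dimensional comparison theorem, its law is monotone for $\succeq$ in both the field and the initial law. The first moment of an even law is monotone for $\succeq$. In \eqref{eq:mv} the field is $y(t)=Js(t)$, where $s_i(t)=\langle\cos,\rho^i_t\rangle$.

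The function $\mu_0([-x,x])-x/\pi$ is concave, non-negative and not identically zero, so it is at least $c\min(x,\pi-x)$. For $p_a$ with $a>0$, the same function is at most $Ca\min(x,\pi-x)$. Thus there is $\lambda_0\in(0,1)$ such that $\mu_0\succeq p_{\lambda_0z^*_i}$ for all $i$. By concavity, $J\Psi(2K\lambda_0z^*)\ge\lambda_0z^*$. So the Picard iteration for \eqref{eq:mv} preserves the property that $\rho^i_t\succeq p_{\lambda_0z_i^*}$ for all $i,t$. It follows that $y_i(t)/z^*_i$ stays in a fixed interval $L=[\lambda_0,C]$.

By strict concavity and compactness,
\[
\Big|\frac{\Psi(2K\lambda z_i^*)}{\Psi(2Kz^*_i)}-1\Big|\le(1-c)|\lambda-1|\qquad\text{for }\lambda\in L .
\]
Let $T_j=j^2$ and $\delta_j=\sup_{t\ge T_j}\max_i|y_i(t)/z^*_i-1|$. From time $T_j$ on, compare $\rho^i_t$ with the oscillators driven by the constant fields $\lambda_\pm z_i^*$, where $\lambda_\pm$ are the endpoints of $L\cap[1-\delta_j,1+\delta_j]$. These oscillators relax exponentially fast in total variation, uniformly in the field, by Doeblin's criterion. So for $t\ge T_{j+1}$,
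\[
|s_i(t)/m_i^*-1|\le(1-c)\delta_j+Ce^{-cj}.
\]
As $y_i/z_i^*$ is a convex combination of the ratios $s_l/m^*_l$, the same bound holds for $\delta_{j+1}$. Therefore $|y_i(t)-z^*_i|\le Ce^{-c\sqrt t}$. Finally, replace $y_i$ by $z^*_i$ on $[t/2,t]$. Girsanov's theorem, Pinsker's inequality and Doeblin's criterion show that $\rho^i_t$ is within $Ce^{-c\sqrt t}$ of $q_i$ in total variation.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

\subsection{A lower bound on the free energy}

For a function $h$ on $\T$, let $p[h]=e^{-h}/\int e^{-h}$. Given $\theta\in\T^n$, put
\[
h^\theta_i=V+\sum_jJ_{ij}U(\cdot,\theta_j),\qquad \nu^\theta_i=p[h_i^\theta].
\]
Thus $\nu_i^\theta$ is the conditional law of the $i$-th coordinate under $\pi$, given the others. Define
\[
\cQ(\theta)=\sum_{i,j}J_{ij}\big\langle U,(\delta_{\theta_i}-\nu^\theta_i)\otimes(\delta_{\theta_j}-\nu^\theta_j)\big\rangle .
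\]

\begin{lem}\label{l:static}
For every probability density $f$ on $\T^n$,
\begin{equation}\label{eq:pseudo}
\cF(f)\ge\int\big[\cF(\nu^\theta)-\tfrac12\cQ(\theta)\big]f(\theta)\,\dd\theta-Cn\eps .
\end{equation}
Moreover $\cF_*-Cn\eps\le-\log Z\le\cF_*$. In particular, $\cF(f)\ge\cF_*-Cn\eps$.
\end{lem}

\begin{proof}
Let $\tau_1,\dots,\tau_n$ be independent and uniform on $[0,1]$, and let $a=k/(n+k)$. Put
\[
\hat h_i=V+\frac1{\tau_i}\sum_{j:\,\tau_j<\tau_i}J_{ij}U(\cdot,\theta_j)\quad\text{if }\tau_i\ge a,\qquad \hat h_i=0\quad\text{otherwise}.
\]
For fixed $\tau$, the function $\prod_ip[\hat h_i](\theta_i)$ is a probability density on $\T^n$, as one sees by integrating in decreasing order of the labels. Hence
\begin{equation}\label{eq:gibbs}
\Ent(f)\ge\int\sum_i\log p[\hat h_i](\theta_i)\,f(\theta)\,\dd\theta .
\end{equation}

Fix $\theta$ and condition on $\tau_i\ge a$. Then $\delta=\hat h_i-h^\theta_i$ is a sum of independent centered functions. Its variance in the Sobolev space $H^1(\T)$ is at most $C\tau_i^{-1}\sum_jJ_{ij}^2$, and so is the mean of $\|\delta\|_\infty^2$. Taylor's formula gives
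\[
\log p[h+\delta](x)\ge\log p[h](x)-\delta(x)+\langle\delta,p[h]\rangle-\tfrac12\|\delta\|_\infty^2 ,
\]
and the linear terms have mean zero. If instead $\tau_i<a$, then $\log p[\hat h_i]\ge\log p[h^\theta_i]-C$. Averaging \eqref{eq:gibbs} over $\tau$, we obtain
\[
\Ent(f)\ge\int\sum_i\log\nu^\theta_i(\theta_i)\,f(\theta)\,\dd\theta-Cna-Ck\log\frac1a .
\]
The error is at most $Cn\eps$.

Next let $\chi_i=\delta_{\theta_i}-\nu^\theta_i$. As $\log\nu^\theta_i+h_i^\theta$ is constant,
\[
\log\nu_i^\theta(\theta_i)=\Ent(\nu_i^\theta)-\langle h^\theta_i,\chi_i\rangle .
\]
Expanding the pair interaction gives
\[
H(\theta)=\langle H,\nu^\theta\rangle+\sum_i\langle h^\theta_i,\chi_i\rangle-\tfrac12\cQ(\theta).
\]
Adding these identities proves \eqref{eq:pseudo}.

Finally take $f=\pi$. In the $(i,j)$ term of $\cQ$, replace $\nu^\theta_j$ by its value at $\theta_i=0$. This changes the term by at most $CJ_{ij}^2$. The modified term has zero conditional expectation given the coordinates other than $\theta_i$. So $|\langle\cQ,\pi\rangle|\le Ck$, and $-\log Z=\cF(\pi)\ge\cF_*-Cn\eps$. The remaining claims hold because $\pi$ minimizes $\cF$.
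\end{proof}

\subsection{Quadratic forms and bounded times}

For a product measure $\rho$ and functions $G=(G_{ij})$ on $\T^2$, let
\[
Q^\rho_G(\theta)=\sum_{i,j}J_{ij}\big\langle G_{ij},(\delta_{\theta_i}-\rho^i)\otimes(\delta_{\theta_j}-\rho^j)\big\rangle .
\]

\begin{lem}\label{l:quad}
Suppose that $\|G_{ij}\|_{C^2}\le1$ for all $i,j$, and let $Q=Q^\rho_G$. Then $\|\nabla^2Q\|_{\rm op}\le C$ and $\langle|\nabla Q|^2,\rho\rangle\le Ck$. For every law $f$ on $\T^n$,
\[
|\langle Q,f\rangle|\le C\big(k+W_2^2(f,\rho)\big).
\]
\end{lem}

\begin{proof}
The Hessian of $Q$ has bounded absolute row sums. Under $\rho$, and conditionally on $\theta_i$, the derivative $\partial_iQ$ is a sum over $j$ of independent centered terms bounded by $C|J_{ij}|$. This gives the second bound. For the last one, couple $\theta\sim f$ and $\theta'\sim\rho$ optimally, and expand $Q(\theta)$ to second order around $\theta'$. Since $\langle Q,\rho\rangle=0$, we get $|\langle Q,f\rangle|\le C\sqrt k\,W_2(f,\rho)+CW_2^2(f,\rho)$.
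\end{proof}

We write $Q_t=Q^{\rho_t}_U$ and $w(t)=W_2(f_t,\rho_t)$. Expanding the interaction around $\rho_t$ gives
\begin{equation}\label{eq:Hexp}
H(\theta)=\langle H,\rho_t\rangle+\sum_i\langle h^i_t,\delta_{\theta_i}-\rho^i_t\rangle+\tfrac12Q_t(\theta).
\end{equation}

\begin{lem}\label{l:short}
For every $T$ there is a constant $C_T$ such that, for $t\le T$,
\[
w(t)^2+D(f_t|\rho_t)+n\,\E\Big[\sup_{s\le T}\norm{\mu^n_s-\bar\rho_s}^2\Big]\le C_Tk .
\]
\end{lem}

\begin{proof}
Let $\bar\theta$ solve $\dd\bar\theta^i_t=-\frac12\partial_xh^i_t(\bar\theta^i_t)\,\dd t+\dd B^i_t$ with $\bar\theta_0=\theta_0$. Its law at time $t$ is $\rho_t$. By \eqref{eq:Hexp}, the drifts of the two equations differ by $\frac14\nabla Q_t$. Lemma \ref{l:quad} and Gronwall's lemma give $\E\sup_{t\le T}|\theta_t-\bar\theta_t|^2\le C_Tk$. It follows that $\E|\nabla Q_t(\theta_t)|^2\le C_Tk$, and Girsanov's theorem bounds the relative entropy.

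The coordinates of $\bar\theta$ are independent. By It\^o's formula and Doob's inequality, the supremum on $[0,T]$ of $|\frac1n\sum_i\langle e^{\ii l\cdot},\delta_{\bar\theta^i_t}-\rho^i_t\rangle|$ has second moment at most $C_Tl^4/n$. The bound on the empirical measure follows by summing over $l$.
\end{proof}

\subsection{The total dissipation}\label{ss:mod}

For $t\ge1$ define
\[
g_t=\log\frac{f_t}{\rho_t}+\frac12Q_t,\qquad \cE(t)=\langle g_t,f_t\rangle=D(f_t|\rho_t)+\tfrac12\langle Q_t,f_t\rangle .
\]
Let $f^i_t$ be the $i$-th marginal of $f_t$. By \eqref{eq:Hexp},
\begin{equation}\label{eq:EF}
\cE(t)=\cF(f_t)-\cF(\rho_t)-\sum_i\langle\log\rho^i_t+h^i_t,\,f^i_t-\rho^i_t\rangle .
\end{equation}
Let $u_t(\theta)=(u^i_t(\theta_i))_i$. Again by \eqref{eq:Hexp}, the Fokker--Planck equation of \eqref{eq:sde} reads
\begin{equation}\label{eq:cont}
\partial_tf_t+\operatorname{div}(f_tb_t)=0,\qquad b_t=-\tfrac12\nabla\log\frac{f_t}\pi=u_t-\tfrac12\nabla g_t .
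\end{equation}
Let $t_1\ge1$ be a constant to be chosen, and set
\[
\Delta(t)=\int_{t_1}^t\langle|\nabla g_s|^2,f_s\rangle\,\dd s .
\]
In the next three steps $t\ge t_1$, and the constants $C$ do not depend on $t_1$.

\smallskip\noindent\emph{Step 1: the distance is controlled by the dissipation.}
Take an optimal coupling of $f_{t_1}$ and $\rho_{t_1}$. Move its first component along $b_t$ and its second component along $u_t$. This gives a coupling of $f_t$ and $\rho_t$. By Lemma \ref{l:flow}, the distance $\ell$ between lifts of the two components satisfies $\dot\ell\le Ct^{-3}\ell+\frac12|\nabla g_t|$. Since $t^{-3}$ is integrable,
\begin{equation}\label{eq:w}
w(t)^2\le C\,w(t_1)^2+C\,t\,\Delta(t).
\end{equation}

\smallskip\noindent\emph{Step 2: evolution of $\cE$.}
Let $D_t=\partial_t+u_t\cdot\nabla$. By \eqref{eq:cont},
\[
\cE'(t)=-\tfrac12\langle|\nabla g_t|^2,f_t\rangle+\langle D_tg_t,f_t\rangle .
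\]
We have $D_t\log\rho_t=-\operatorname{div}u_t$, and integration by parts gives $\langle D_t\log f_t,f_t\rangle=-\langle\operatorname{div}u_t,f_t\rangle$. These two contributions cancel. Under $D_t$, both $\delta_{\theta_i}$ and $\rho^i_t$ are transported by $u^i_t$. Hence $D_tQ_t=Q^{\rho_t}_G$, with
\[
G_{ij}(x,y)=u^i_t(x)\,\partial_xU(x,y)+u^j_t(y)\,\partial_yU(x,y).
\]
By Lemmas \ref{l:flow} and \ref{l:quad},
\begin{equation}\label{eq:dE}
\cE'(t)\le-\tfrac12\Delta'(t)+Ct^{-3}\big(k+w(t)^2\big).
\end{equation}

\smallskip\noindent\emph{Step 3: a lower bound on $\cE$.}
Let $\tilde f$ be the image of $f_t$ under the product map $S=(S^i_t)_i$ of Lemma \ref{l:flow}. Then $D(f_t|\rho_t)=D(\tilde f|q)$. Also
\[
Q_t-Q^q_U\circ S=Q^{\rho_t}_G,\qquad G_{ij}(x,y)=U(x,y)-U(S^i_tx,S^j_ty),
\]
and $\|G_{ij}\|_{C^2}\le Ct^{-2}$. The identity \eqref{eq:EF} is algebraic, so it also holds for the pair $(\tilde f,q)$. In that case its last sum vanishes, because $\log q_i+h^i_\infty$ is constant. Therefore
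\[
\cE(t)=\cF(\tilde f)-\cF(q)+\tfrac12\langle Q^{\rho_t}_G,f_t\rangle .
\]
Since $\cF(q)=\cF_*$, Lemmas \ref{l:static} and \ref{l:quad} yield
\begin{equation}\label{eq:Elow}
\cE(t)\ge-Cn\eps-Ct^{-2}\big(k+w(t)^2\big).
\end{equation}

\smallskip\noindent\emph{Step 4: closing the estimate.}
By Lemmas \ref{l:quad} and \ref{l:short}, $|\cE(t_1)|+w(t_1)^2\le C_{t_1}k$. Note also that $k\le Cn\eps$. Integrate \eqref{eq:dE}, and use \eqref{eq:Elow}, \eqref{eq:w} and the monotonicity of $\Delta$. This gives
\[
\tfrac12\Delta(t)\le C_{t_1}n\eps+C\Big(t^{-1}+\int_{t_1}^ts^{-2}\,\dd s\Big)\Delta(t)\le C_{t_1}n\eps+\frac{2C}{t_1}\Delta(t).
\]
We now fix $t_1$ so large that $2C/t_1\le\frac14$. Going back to \eqref{eq:w} and \eqref{eq:dE}, we conclude that for all $t\ge t_1$
\begin{equation}\label{eq:budget}
\Delta(t)\le Cn\eps,\qquad w(t)^2\le Ct\,n\eps,\qquad \cE(t)\le Cn\eps .
\end{equation}
With Lemma \ref{l:short}, this proves the Wasserstein bound in \eqref{eq:main}.

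\subsection{The empirical measure}

On an interval $[t_1,T]$ the density $f_t$ is smooth and positive. So the time reversal of $\theta$ is a diffusion with unit noise and drift $\frac12\nabla H+\nabla\log f$ \cite{HP}. Let $X(t,\theta)$ be smooth. Averaging the forward and backward It\^o formulas gives, for $t_1\le s\le t\le T$,
\begin{equation}\label{eq:LZ}
X(t,\theta_t)-X(s,\theta_s)=\int_s^t(\partial_rX+b_r\cdot\nabla X)\,\dd r+\tfrac12(N_t-N_s)-\tfrac12(\hat N_{T-s}-\hat N_{T-t}).
\end{equation}
Here $N$ and $\hat N$ are martingales, for the forward and the backward filtration respectively. Their brackets grow at rate $|\nabla X|^2$.

Take $X=\frac1n\sum_i\langle\phi,\delta_{\theta_i}-\rho^i_t\rangle$ with $\phi=e^{\ii l\cdot}$, so that $|\nabla X|^2\le l^2/n$. By Doob's inequality, the martingales contribute at most $Cl^2T/n$ to the second moment of the supremum. The integrand in \eqref{eq:LZ} equals
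\[
\frac1n\sum_i\langle\phi'u^i_r,\delta_{\theta_i}-\rho^i_r\rangle-\tfrac12\nabla X\cdot\nabla g_r .
\]
Coupling $f_r$ with $\rho_r$ shows that the first term has $L^2$ norm at most $Cl^2r^{-3}(1+w(r))/\sqrt n$. By \eqref{eq:budget}, the integral of this norm over $[t_1,\infty)$ is at most $Cl^2\sqrt\eps$. The integral of the modulus of the second term has second moment at most $l^2T\Delta(T)/n\le Cl^2T\eps$. Hence
\[
\E\sup_{t_1\le t\le T}|X(t,\theta_t)-X(t_1,\theta_{t_1})|^2\le Cl^4T\eps .
\]
Multiplying by $l^{-6}$, summing over $l$ and using Lemma \ref{l:short} completes the proof of Theorem \ref{thm:main}.\qed

\section{Proofs of Theorems \ref{thm:dense} and \ref{thm:all}}\label{s:kur}

We assume Hypothesis \ref{h:K} throughout, and use the notation of Section \ref{ss:kurlim}. Put
\[
v=\nabla\log\frac{f_t}\pi,\qquad I=I(t)=\E|v(\theta_t)|^2,\qquad t_2=t_1+\eps^{-1/3}.
\]
By \eqref{eq:EF}, \eqref{eq:budget} and Lemma \ref{l:flow}, we have $\cF(f_t)\le\cF_*+Cn\eps+Cnt^{-3}$ for $t\ge t_1$. Recall that $\log Z\le-\cF_*+Cn\eps$, and note that $\frac{\dd}{\dd t}D(f_t|\pi)=-\frac12I$. We get
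\begin{equation}\label{eq:I}
\sup_{t\ge t_2}D(f_t|\pi)\le Cn\eps,\qquad\int_{t_2}^\infty I(t)\,\dd t\le Cn\eps .
\end{equation}
For $t\le t_2+1$, Theorem \ref{thm:main} already gives
\begin{equation}\label{eq:early}
n^{-1}w(t)^2+\E\norm{\mu^n_t-\bar\rho_t}^2\le C\eps^{2/3}.
\end{equation}

\subsection{Local equilibrium}

Consider the following functions of $\theta$:
\[
\sigma_i=e^{\ii\theta_i},\qquad z_i=\sum_jJ_{ij}\sigma_j,\qquad m_i=m(z_i),\qquad \hat\mu=\frac1n\sum_ip_{z_i}.
\]
The variable $z_i$ does not depend on $\theta_i$, and $\nu^\theta_i=p_{z_i}$. Expectations below are taken at a time $t\ge t_2$. For a smooth function $G$ on $\T^n$, integration by parts gives
\begin{equation}\label{eq:ibp}
\E[Gv_i]=-\E\Big[\frac{\partial_i\big(G\,p_{z_i}(\theta_i)\big)}{p_{z_i}(\theta_i)}\Big].
\end{equation}
We call a random vector $Y$ \emph{centered} if $Y_i=\phi_i(\theta_i,z_i)$, where the functions $\phi_i$ have $C^1$ norm at most $C$ on $\T\times\{|z|\le\Lambda\}$ and satisfy $\langle\phi_i(\cdot,z),p_z\rangle=0$ for all $z$. An example is $Y=\sigma-m$.

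\begin{lem}\label{l:loc}
If $Y$ is centered and $G=(G_i)$ is smooth, then
\begin{equation}\label{eq:repl}
\Big|\E\sum_iY_iG_i\Big|\le C\,\E\sum_i|\partial_iG_i|+C\big(I\,\E|G|^2\big)^{1/2},
\end{equation}
and
\begin{equation}\label{eq:JY}
\E|JY|^2+\big|\E[Y\cdot J\bar Y]\big|+n\,\E\Big|\frac1n\sum_iY_i\Big|^2\le C(k+I).
\end{equation}
Moreover,
\begin{equation}\label{eq:G}
\E\,\cG(m)+n\,\E\norm{\mu^n_t-\hat\mu}^2\le C(n\eps+I).
\end{equation}
\end{lem}

\begin{proof}
Write $\phi_ip_z=\partial_x(\tilde\phi_ip_z)$, with $\tilde\phi_i$ periodic and bounded. Applying \eqref{eq:ibp} to $\tilde\phi_i(\theta_i,z_i)G_i$ gives $\E[Y_iG_i]=-\E[\tilde\phi_i(\partial_iG_i+G_iv_i)]$. This proves \eqref{eq:repl}.

Let $P$ be either $J$ or the matrix with all entries equal to $1/n$, and take $G=P^2\bar Y$. Since $|\partial_iY_j|\le C(\mathbf 1_{i=j}+J_{ij})$, we have, in terms of Frobenius norms,
\[
\sum_i|\partial_iG_i|\le C\|P\|_F^2+C\|P^2\|_F\|J\|_F\le Ck .
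\]
Also $|G|\le C|PY|$. So $\E|PY|^2\le Ck+C(I\,\E|PY|^2)^{1/2}$, which bounds the first and third terms of \eqref{eq:JY}. The choice $G=J\bar Y$ then bounds the second term.

For the Kuramoto model, $\cQ=-2K(\sigma-m)\cdot J\overline{(\sigma-m)}$. By \eqref{eq:I}, $\cF(f_t)\le\cF_*+Cn\eps$. Thus \eqref{eq:pseudo} and \eqref{eq:JY} give $\E\,\cF(\nu^\theta)-\cF_*\le C(n\eps+I)$, and Lemma \ref{l:coer} bounds $\E\,\cG(m)$. For the last term of \eqref{eq:G}, apply \eqref{eq:JY} to $\phi_i(x,z)=l^{-1}(e^{\ii lx}-\langle e^{\ii l\cdot},p_z\rangle)$ and sum over $l$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

By \eqref{eq:early} we may assume that $t\ge t_2+1$. By \eqref{eq:I} there is $s\in[t-1,t]$ with $I(s)\le Cn\eps$. Apply \eqref{eq:LZ} to the Fourier coefficients of the empirical measure, with $b=-\frac12v$. This gives
\[
\E\norm{\mu^n_t-\mu^n_s}^2\le\frac Cn\Big(1+\int_s^tI\Big)\le C\eps .
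\]
At time $s$, the bound \eqref{eq:G} gives $\E\,\cG(m)\le Cn\eps$ and $\E\norm{\mu^n_s-\hat\mu}^2\le C\eps$. Let $m_{\rm av}=|m_{\rm av}|e^{\ii\psi}$ be the average of the $m_i$. By the definition of $\lambda_2$,
\[
\sum_{i,j}J_{ij}|m_i-m_j|^2\ge\frac{2\lambda_2}d\sum_i|m_i-m_{\rm av}|^2 .
\]
Moreover $n(|m_{\rm av}|-r)^2\le2\sum_i(|m_i|-r)^2+2\sum_i|m_i-m_{\rm av}|^2$, and $\lambda_2\le2d$. Therefore
\[
\sum_i|m_i-re^{\ii\psi}|^2\le C\frac d{\lambda_2}\,\cG(m).
\]
Since $z\mapsto m(z)$ is bi-Lipschitz, $\E\|\hat\mu-R_\psi p_r\|^2\le Cd\eps/\lambda_2$. Finally $\norm{\bar\rho_t-p_r}\le At_2^{-3}\le A\eps$. As $\eps\le Cd^{-1}\log d$, the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:dense}}

Let $\bar q=\frac1n\sum_iq_i$. The first moment of $\bar q$ is at least $c$, by \eqref{eq:fix}, and $\norm{\bar\rho_t-\bar q}\le At^{-3}$. If $t_n\ge\tau n$ along a subsequence, Proposition \ref{p:lower} shows that $\E\norm{\mu^n_{\tau n}-\bar\rho_{\tau n}}$ stays bounded away from zero along it. This proves necessity.

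Suppose now that $t_n=o(n)$. We have $k\le C$, $n\eps\le C\log n$ and $t_2\to\infty$. By \eqref{eq:early}, it is enough to prove that
\begin{equation}\label{eq:goal}
\sup_{t_2\le t\le t_n}\E\norm{\mu^n_t-\bar q}\to0 .
\end{equation}
We construct a Lyapunov function for the local phases whose expectation grows at rate $O(1/n)$.

\smallskip\noindent\emph{Step 1: the corrector.}
Let $\gamma_i=2\pi/\int q_i^{-1}$, and let $\kappa_i$ be the odd periodic function with $\kappa_i'=1-\gamma_i/q_i$. Put
\[
c_i=\langle\kappa_i',q_i\rangle=1-2\pi\gamma_i .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:fix}, $c_i\ge c$. Let $\beta:[0,\infty)\to[0,1]$ be a smooth function with bounded derivatives, which vanishes near $0$ and equals $1$ on $[\frac12\min_iz^*_i,\infty)$. For $z=|z|e^{\ii\varphi}$, define
\[
a(z)=\beta(|z|)\sin\varphi,\qquad
\Phi_i(x,z)=c_i\,\beta(|z|)(1-\cos\varphi)+a(z)\,\kappa_i(x-\varphi).
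\]
Let $\varphi_i=\arg z_i$, $a_i=a(z_i)$, and
\[
X=\sum_i\Phi_i(\theta_i,z_i)=X_0+X_1,\qquad X_1=\sum_ia_i\,\kappa_i(\theta_i-\varphi_i).
\]
The summands of $X_1$ form a centered vector, since $\kappa_i$ is odd.

When $|z|=z_i^*$, the radial derivative of $\Phi_i$ vanishes, and
\[
\partial_\varphi\Phi_i=\cos\varphi\;\kappa_i(x-\varphi)-\sin\varphi\,\big(\kappa_i'(x-\varphi)-c_i\big).
\]
This has mean zero under $p_z=q_i(\cdot-\varphi)$. Hence $\nabla_z\Phi_i(\theta_i,z_i)=Y_i+O(||z_i|-z^*_i|)$ for a centered vector $Y$. Similarly,
\[
a_j\kappa_j'(\theta_j-\varphi_j)=a_j-\frac{a_j\gamma_j}{p_{z_j}(\theta_j)}+O\big(||z_j|-z_j^*|\big).
\]
The dependence of $X$ on $\theta_j$ through the variables $z_i$ contributes to $\partial_jX$ a term of modulus at most $|\sum_iJ_{ij}\nabla_z\Phi_i(\theta_i,z_i)|$. By \eqref{eq:JY} and \eqref{eq:G}, we conclude that
\begin{equation}\label{eq:gradX}
\partial_jX=a_j-\frac{a_j\gamma_j}{p_{z_j}(\theta_j)}+R_j,\qquad \E|R|^2\le C(\log n+I).
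\end{equation}

\smallskip\noindent\emph{Step 2: the Lyapunov function.}
For $\delta>0$, let
\[
\Xi=\frac Xn+\Gamma,\qquad
\Gamma=\frac1\delta\Big(\frac{X_1}n\Big)^2+\frac1n\sum_i\big(|z_i|^2-(z^*_i)^2\big)^2+\norm{\mu^n-\hat\mu}^2 .
\]
We have $x+x^2/\delta\ge-\delta/4$, and $\beta(|z|)(1-\cos\varphi)+(|z|^2-(z^*_i)^2)^2\ge c|z-z^*_i|^2$. Also $\norm{\hat\mu-\bar q}^2\le Cn^{-1}|z-z^*|^2$. So, with $c$ independent of $\delta$,
\begin{equation}\label{eq:Xicoer}
\Xi+\frac\delta4\ge c\Big(\frac1n|z-z^*|^2+\norm{\mu^n-\bar q}^2\Big).
\end{equation}
Because $J_{ij}\le\Lambda/n$, we have $|(Jm)_i-z^*_i|\le Cn^{-1/2}|z-z^*|$ for \emph{every} $i$. We can thus fix a constant $\delta_1>0$ such that, whenever $\delta\le\delta_1$,
\begin{equation}\label{eq:good}
\Xi\le2\delta_1\quad\Longrightarrow\quad|(Jm)_i-z_i^*|\le z^*_i/4\ \text{ for all }i .
\end{equation}
Let $\zeta$ be smooth and non-decreasing, with $\zeta(x)=x$ for $x\le\delta_1$ and $\zeta$ constant on $[2\delta_1,\infty)$. From now on $\delta\le\delta_1$, and constants may depend on $\delta$. Direct differentiation and Lemma \ref{l:loc} give
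\begin{equation}\label{eq:Gamma}
|\partial_j\Xi|\le\frac Cn,\qquad|\nabla\Gamma|^2\le\frac{C\,\Gamma}n,\qquad\E\,\Gamma\le\frac{C(\log n+I)}n .
\end{equation}

\smallskip\noindent\emph{Step 3: the drift.}
Write $\zeta'=\zeta'(\Xi)$ and $\cR=1+I+\sqrt{I\log n}$. By \eqref{eq:cont},
\[
\frac{\dd}{\dd t}\E\,\zeta(\Xi)=-\frac12\E\Big[\zeta'\Big(\frac{\nabla X}n+\nabla\Gamma\Big)\cdot v\Big].
\]
By Cauchy--Schwarz, \eqref{eq:gradX} and \eqref{eq:Gamma}, the contributions of $\nabla\Gamma$ and $R$ are $O(\cR/n)$. The variables $a_j$ and $z_j$ do not depend on $\theta_j$. So \eqref{eq:ibp} gives
\[
\E\Big[\zeta'\frac{a_j\gamma_j}{p_{z_j}(\theta_j)}v_j\Big]=O\Big(\frac1n\Big),\qquad
\E[\zeta'a_jv_j]=2K\,\E\big[\zeta'a_j\Im(\sigma_j\bar z_j)\big]+O\Big(\frac1n\Big).
\]
Summing over $j$ and using the symmetry of $J$,
\begin{equation}\label{eq:drift}
\frac{\dd}{\dd t}\E\,\zeta(\Xi)=-\frac K{2n}\E\Big[\zeta'\sum_{i,j}J_{ij}(a_i-a_j)\Im(\sigma_i\bar\sigma_j)\Big]+O\Big(\frac\cR n\Big).
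\end{equation}

We now replace $\sigma$ by $m$, using
\[
\sigma_i\bar\sigma_j-m_i\bar m_j=(\sigma_i-m_i)\bar\sigma_j+m_i\overline{(\sigma_j-m_j)} .
\]
For the first term apply \eqref{eq:repl} with $G_i=\zeta'\sum_jJ_{ij}(a_i-a_j)\bar\sigma_j$. For the second, apply it with $G_j=\zeta'\sum_iJ_{ij}(a_i-a_j)m_i$. In both cases $\sum_i|\partial_iG_i|\le C$, and
\[
|G|^2\le C\sum_{i,j}J_{ij}(a_i-a_j)^2\le C\,\cG(m).
\]
The last inequality holds because $a_i=\Im(m_i)/m_i^*+O(||m_i|-m_i^*|)$. By \eqref{eq:G}, the replacement costs $O(\cR/n)$ in \eqref{eq:drift}.

Call $i$ \emph{good} if $|z_i-z_i^*|\le z^*_i/2$. If $i$ and $j$ are good, then $|\varphi_i|,|\varphi_j|\le\pi/6$, and
\[
(a_i-a_j)\Im(m_i\bar m_j)=|m_i||m_j|(\sin\varphi_i-\sin\varphi_j)\sin(\varphi_i-\varphi_j)\ge0 .
\]
The remaining pairs contribute at most $C$ times the number of vertices that are not good. When $\zeta'\ne0$, \eqref{eq:good} shows that this number is at most $C|z-Jm|^2=C|J(\sigma-m)|^2$. By \eqref{eq:JY}, its expectation on that event is at most $C(1+I)$. We have proved that
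\[
\frac{\dd}{\dd t}\E\,\zeta(\Xi)\le\frac{C\cR}n .
\]

\smallskip\noindent\emph{Step 4: conclusion.}
Integrating and using \eqref{eq:I}, we get for $t\ge t_2$
\begin{equation}\label{eq:final}
\E\,\zeta(\Xi(\theta_t))\le\E\,\zeta(\Xi(\theta_{t_2}))+\frac Cn\big(t+\log n+\sqrt t\,\log n\big).
\end{equation}
Under the product measure $q$ we have $\E|z_i-z^*_i|^2\le C/n$ and $\E\norm{\mu^n-\bar q}^2\le C/n$. Since $\Phi_i(x,z_i^*)=0$, it follows that $\langle|\Xi|,q\rangle\to0$. The function $\Xi$ is $Cn^{-1/2}$-Lipschitz, and $W_2(f_{t_2},q)=o(\sqrt n)$ by \eqref{eq:early} and Lemma \ref{l:flow}. Hence the right-hand side of \eqref{eq:final} tends to zero, uniformly in $t\in[t_2,t_n]$. By \eqref{eq:Xicoer},
\[
\limsup_{n\to\infty}\ \sup_{t_2\le t\le t_n}\E\min\big(c\norm{\mu^n_t-\bar q}^2,\,\delta_1\big)\le\frac\delta4 ,
\]
where $c$ and $\delta_1$ do not depend on $\delta$. Letting $\delta\to0$ proves \eqref{eq:goal}.\qed

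\end{document}
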